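# Optimal Suppression of Coupling-Strength Dephasing in Resonantly Driven Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a common time-dependent detuning can control two-level systems whose coupling strengths are widely spread. For nearest-neighbor pairs in a random Rydberg gas, we construct sequences whose Rabi oscillations never dephase and whose contrast is asymptotically the largest possible. We then find the best accuracy with which all couplings above $V_1$ can be given the same rotation in a time $T$. For every angle strictly between $0$ and $\pi$, the least error in a broad ensemble is $\exp[-(\kappa+o(1))V_1T]$, with $\kappa=2\pi/(3\sqrt3)\simeq1.209$. This exceeds the rate 1 of constructions based on optimal approximation of the sign function, and no detuning waveform can improve on it.

---

A resonant interaction rotates a two-level system through an angle proportional to the coupling strength. When that strength varies across an ensemble, its members end in different superpositions and the averaged Rabi oscillations decay. The problem is severe in a frozen Rydberg gas, where the dipole-dipole (DD) coupling diverges for close pairs and vanishes at certain orientations. The practical control is an electric field, which gives every pair the same detuning.

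He and Jones [1] showed that this control can reveal DD-driven Rabi oscillations. Their quasi-phase-matching (QPM) sequences reverse the detuning in $N$ successive time zones and lengthen the dephasing time $N$-fold. However, the Rabi period grows by the same factor, so the number of visible cycles does not increase with $N$. The amplitude transferred also continues to depend on each pair's coupling.

In this Letter we remove both limitations within the isolated-pair model of Ref. [1], and prove that the resulting performance is asymptotically optimal. With $\hbar=1$, a pair evolves in the basis $|pp\rangle,|ss'\rangle$ under

$$H(t)=V\sigma_x-\tfrac12E(t)\sigma_z. \tag{1}$$

The phase of the coupling is absorbed in $|ss'\rangle$, so $V\ge0$. A *waveform* is any integrable $E(t)$ together with finitely many kicks, meaning instantaneous $z$ rotations. Its propagator is $U(V)$. The target is $\mathcal R=e^{-i\theta\sigma_x/2}$, with $0<\theta<\pi$.

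Coupling errors have long been compensated by composite [2] and adiabatic [3] pulses. Versions using only the detuning have been developed [4,5], as have high-order sequences for errors about a nominal coupling [6]. Worst-case optimal sequences are known for population inversion [7,8] and for $\pi$ rotations [8]. Quantum signal processing reduces general design to constrained polynomial approximation [8,9], which is usually solved numerically [10]. We use that reduction to turn response functions into waveforms. To our knowledge, the optimal error rate for a general angle has not previously been found.

Consider first the visibility of Rabi oscillations, the metric used in Ref. [1]. Let the couplings have a bounded probability density $w(V)$, continuous at $V=0$. If $W$ is a sequence of duration $T/2$, then

$$U=W^{-1}e^{-i\theta\sigma_z/2}W \tag{2}$$

is a sequence of duration $T$ whose Rabi phase is exactly $\theta$ for every $V$. This use of time reversal follows the adiabatic rotation pulses of magnetic resonance [3]. After $k$ periods, the mean $ss'$ population is $\mathcal C\sin^2(k\theta/2)$ for all $k$. The question is how large the contrast $\mathcal C$ can be. We give sequences $W$ for which, as the number of zones grows,

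$$1-\mathcal C\;\to\;\int_0^\infty\frac{\sin^2VT}{(VT)^2}\,w(V)\,dV=\frac{\pi w(0)}{2T}+o(T^{-1}). \tag{3}$$

*The leading term is optimal.* No drive of period $T$ with uniform Rabi phase $\theta$ improves on it. Nor can any waveform of duration $T$ leave less population in $pp$, to this order.

For the anisotropic couplings and nearest-neighbor distribution of Ref. [1], the leading term is

$$\frac{\pi(1+2\sqrt3)}{8aT}\simeq\frac{1.75}{aT},\qquad a=\frac{4\pi\rho}{3}\,\frac{r_{ps}r_{ps'}}{\sqrt2}. \tag{4}$$

Here $\rho$ is the Rydberg density and $r_{ps},r_{ps'}$ are the radial matrix elements. Their values in Ref. [1] give $a/2\pi\simeq2.6$ MHz at $\rho=10^9\ \mathrm{cm^{-3}}$.

Creating identical superpositions requires more than equal populations, since the rotation axes must also agree. We therefore consider the gate error

$$\varepsilon(V)=1-f(V)^2,\qquad f(V)=\tfrac12\mathrm{Tr}[\mathcal R^\dagger U(V)],$$

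which bounds the infidelity for every initial state. Let $\varepsilon_*$ be the infimum, over all waveforms of duration at most $T$, of the largest error on $V_1\le V\le\Lambda V_1$. Put $S=V_1T$. Our principal result is the following.

*For each $0<\theta<\pi$ there is a constant $C$ such that, whenever $S,\Lambda\ge C$,*

$$\kappa S-C\sqrt S\;\le\;\ln\frac1{\varepsilon_*}\;\le\;\kappa S+CS^{1/5}(\ln S)^{4/5}+CS\Lambda^{-4/15},\qquad \kappa=\frac{2\pi}{3\sqrt3}. \tag{5}$$

*The left inequality holds for every $\Lambda\ge1$. It is achieved with $O(S\max\{\Lambda,\sqrt S\})$ resonant zones separated by kicks.*

Thus $S^{-1}\ln(1/\varepsilon_*)\to\kappa$ as $S$ and $\Lambda$ grow in any manner. The guaranteed accuracy depends only on the weakest coupling, and including stronger couplings costs only more zones. In the random gas, choosing $S$ of order $\ln(aT)$ and $\Lambda$ large gives a mean gate error $O[\ln(aT)/(aT)]$.

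The natural benchmark is a drive that fixes the Rabi phase at $\theta$ and aligns the rotation axis by approximating $\mathrm{sgn}\,V$. The sharp result of Eremenko and Yuditskii [11] limits all such drives, including those of Eq. (2), to rate 1 as $\Lambda\to\infty$. It imposes the same limit on every $\pi$ rotation. Equation (5) asymptotically raises the best error of that class to the power 1.209, or saves 17% of the time at fixed error.

The gain has a simple origin. A waveform of duration $T$ makes $f$ a band-limited function of $V$, and symmetry ties its values at negative $V$ to those at positive $V$. If $f$ lies within $\varepsilon$ of 1 on the positive side, it need only lie within about $\sqrt\varepsilon$ of $\cos\theta$ on the negative side. Fixing the Rabi phase enforces accuracy $\varepsilon$ on both sides, which spends bandwidth on couplings that no pair has. The optimal sequence allows an exponentially small phase spread and uses the full asymmetry.

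These results are analytic, and we report no experiments or simulations. They omit the excitation exchange with more distant atoms that Ref. [1] needed for quantitative agreement with its data. The constants in Eq. (5) are not optimized, so we do not identify the duration at which the faster rate first pays off. The impossibility bounds cover all bounded waveforms, including QPM, but the constructions use ideal kicks. Realizing the kicks of an $N$-zone sequence at detuning $\pm E_{\max}$ adds at most $(N+1)\pi/E_{\max}$ to its duration, and changes $U$ in norm by at most $V$ times that amount. The optimal rates with a fixed detuning limit, or for a single known initial state, remain open here.

---

# Supplemental Material

We write $c=\cos(\theta/2)$ and $s=\sin(\theta/2)$. The letter $C$ denotes positive constants that depend only on $\theta$ and may change from line to line. "Type $T$" means entire of exponential type at most $T$. We use the classical Bernstein and Markov inequalities and the Paley–Wiener theorem [12].

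### Response of a 2-Level System to Detuning Control

For a complex coupling $z$, the propagator is entire and satisfies

$$\|U(z)\|\le e^{T|\mathrm{Im}\,z|},\qquad U(-z)=\sigma_zU(z)\sigma_z.$$

The bound holds because the anti-Hermitian part of $H$ has norm $|\mathrm{Im}\,z|$. Define $\alpha=\frac12\mathrm{Tr}\,U$ and $\beta=\frac i2\mathrm{Tr}(\sigma_xU)$. Then $\alpha$ is even, $\beta$ is odd, and $f=c\alpha+s\beta$. On the real axis both are real and $\alpha^2+\beta^2\le1$.

Since $f(-x)-\cos\theta=c[\alpha(x)-c]-s[\beta(x)-s]$, the Cauchy–Schwarz inequality gives the first of the relations

$$|f(-x)-\cos\theta|^2\le2[1-f(x)],\qquad |f(0)|\le c. \tag{S1}$$

The second follows from $\beta(0)=0$.

Conversely, consider $N$ resonant zones of duration $\tau$, with kicks before, between and after them. Let $N$ be even and put $\vartheta=V\tau$. We use two constructive results from Sec. 3.1 of Ref. [9], which refine those of Ref. [8].

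**(Q1)** Suppose $\alpha=\sum_{j=0}^{N/2}a_j\cos2j\vartheta$ and $\beta=\sum_{j=1}^{N/2}b_j\sin2j\vartheta$ have real coefficients, with $\alpha^2+\beta^2\le1$ for all real $\vartheta$. Then some choice of kicks realizes $\alpha$ and $\beta$.

**(Q2)** Let $Q$ be an even complex polynomial of degree at most $N$, and let $Q^*$ have the conjugate coefficients. Suppose $QQ^*\le1$ on $[-1,1]$, while $QQ^*\ge1$ on the rest of the real axis and on the imaginary axis. Then some choice of kicks gives $\langle pp|U|pp\rangle=Q(\cos\vartheta)$.

### Undamped Rabi Oscillations in a Random Gas

The identity $e^{i\vartheta\sigma_x}=\sigma_ze^{-i\vartheta\sigma_x}\sigma_z$ shows that $W^{-1}$ is a sequence of the same duration as $W$. Equation (2) has the form $U=c-is\,\mathbf n\cdot\boldsymbol\sigma$, where $\mathbf n$ is a unit vector and $n_z=2|\langle pp|W|pp\rangle|^2-1$. After $k$ periods, the transfer probability is $(1-n_z^2)\sin^2(k\theta/2)$.

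To choose $W$, let $\ell$ be even and set

$$Z(v)=\frac{\mathcal U_\ell(2v-1)}{\ell+1},$$

where $\mathcal U_\ell$ is the Chebyshev polynomial of the second kind. We have $|Z|\le1$ on $[0,1]$ and $Z\ge1$ at all other real $v$. The polynomial $(1+Z)/2$ is therefore nonnegative on the real line, so it equals $Q_0Q_0^*$ with $\deg Q_0=\ell/2$.

The polynomial $Q(y)=Q_0(y^2)$ satisfies (Q2) with $N=\ell$. Taking $\tau=T/(2\ell)$ gives

$$n_z=Z(\cos^2V\tau)=\frac{\sin[(\ell+1)VT/\ell]}{(\ell+1)\sin(VT/\ell)}\;\longrightarrow\;\frac{\sin VT}{VT}.$$

Dominated convergence, first as $\ell\to\infty$ and then as $T\to\infty$ in the variable $VT$, proves Eq. (3).

For optimality, let $A_T$ be either $\langle pp|U|pp\rangle$ for an arbitrary waveform, or $n_z$ for a drive with $\alpha\equiv c$. In both cases $A_T$ is even, has type $T$, is bounded by 1 on the real axis, and has $|A_T(0)|=1$. Hence $|A_T(z/T)|\le e^{|\mathrm{Im}\,z|}$.

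Along any sequence $T\to\infty$, Montel's theorem gives a subsequence on which $A_T(z/T)$ converges to an even function $A$ of type 1, with $|A(0)|=1$. On this subsequence, Fatou's lemma yields

$$\liminf\;T\int_0^\infty|A_T|^2w\,dV\;\ge\;w(0)\int_0^\infty|A|^2dx\;\ge\;\frac{\pi w(0)}2.$$

The last step is the Paley–Wiener bound $\pi|A(0)|^2\le\int_{\mathbb R}|A|^2$. The same extremal problem underlies the asymptotics of Christoffel functions [13].

In the gas of Ref. [1], $V=aF/\xi$, where $\xi=4\pi\rho R^3/3$ is exponentially distributed with mean 1. The angular factor $F$ is $1-u^2$ or $|1/3-u^2|$ with equal probability, where $u=|\cos\Theta|$ is uniform on $[0,1]$. The densities of these two factors are continuous near zero, where they equal $1/2$ and $\sqrt3$. Consequently

$$w(V)=\left\langle\frac{aF}{V^2}e^{-aF/V}\right\rangle_F\;\longrightarrow\;\frac{1+2\sqrt3}{4a}\qquad(V\to0).$$

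Since also $w(V)\le1/(eV)$, the density is bounded. This proves Eq. (4).

### Comparison Functions for Uniform Rotations

From here on we set $V_1=1$, so $S=T$, and take $T$ large.

The map $z=1/\cosh\zeta$ takes the half-strip $\mathrm{Re}\,\zeta>0$, $|\mathrm{Im}\,\zeta|<\pi$ conformally onto

$$\Omega=\mathbb C\setminus\big((-\infty,0]\cup[1,\infty)\big).$$

On $\Omega$ define

$$G_1(z)=\frac2{\sqrt3}\int_\zeta^\infty\frac{\cosh(t/3)}{\cosh^2t}\,dt,\qquad G_2(z)=\frac1\pi\int_\zeta^\infty\frac{\cosh(2t/3)}{\cosh t}\,dt.$$

Their derivatives with respect to $z$ are

$$G_1'=\frac2{\sqrt3}\,\frac{\cosh(\zeta/3)}{\sinh\zeta},\qquad G_2'=\frac{\cosh(2\zeta/3)\cosh\zeta}{\pi\sinh\zeta}. \tag{S2}$$

The real parts $g_j=\mathrm{Re}\,G_j$ are symmetric under complex conjugation and extend continuously to the plane. We need five properties.

**(a)** On $[0,1]$, $g_1$ increases from 0 to $\kappa$, and $g_2$ increases from 0 to 1. Both are constant on $[1,\infty)$.

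The end values follow from

$$\int_0^\infty\frac{\cosh bt}{\cosh^2t}\,dt=\frac{\pi b/2}{\sin(\pi b/2)},\qquad\int_0^\infty\frac{\cosh bt}{\cosh t}\,dt=\frac{\pi/2}{\cos(\pi b/2)}.$$

For real $|z|>1$, $\zeta$ is imaginary. The derivatives (S2) are then imaginary, so $g_j$ is constant on each of these two rays.

**(b)** For all $x\ge0$, $g_j(-x)=\frac12g_j(x)$.

For $x\le1$, the change $x\to-x$ shifts $t$ by $\pm i\pi$, which halves the real part of each integrand. Constancy on the rays covers $x>1$.

**(c)** The functions $g_1(z)+|\mathrm{Im}\,z|$ and $g_2(z)$ are bounded. Moreover, $|g_1(z)-g_1(z')|\le C|z-z'|^{1/2}$ when $|z-z'|\le1$.

As $z\to\infty$ in the upper half-plane, $\zeta\to-i\pi/2$ analytically in $1/z$. Thus $G_1'=i+ib_1/z+O(z^{-2})$ and $G_2'=ib_2/z+O(z^{-2})$. The $b_j$ are real because the derivatives are imaginary on the rays. Integration proves boundedness. The continuity estimate holds because $G_1'$ is bounded apart from inverse-square-root singularities at $\pm1$.

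**(d)** Near zero, $|g_1(z)|\le C|z|^{5/3}$ and $g_2(z)\ge|z|^{1/3}/C$. On $(0,1)$, $g_1'(x)\ge x^{2/3}/C$.

Indeed, $e^{-\zeta}\sim z/2$ as $z\to0$. Hence $G_1'$ and $G_2$ are asymptotic to positive multiples of $z^{2/3}$ and $z^{1/3}$, and $\mathrm{Re}\,z^{1/3}\ge|z|^{1/3}/2$. On the rest of $(0,1)$, Eq. (S2) bounds $G_1'$ away from zero.

**(e)** The boundary value $\mathrm{Im}\,G_1(x+i0)$ vanishes on $[0,1]$ and is strictly increasing elsewhere.

For $|x|>1$, put $\zeta=-i\varphi$ with $0<\varphi<\pi$. Then $\mathrm{Im}\,G_1'=(2/\sqrt3)\cos(\varphi/3)/\sin\varphi>0$. For $-1<x<0$, put $\zeta=t-i\pi$. Then $\mathrm{Im}\,G_1'=\sinh(t/3)/\sinh t>0$.

### Limit on the Accuracy of Any Waveform

We first need a local derivative estimate. Let $\phi$ have type $T$, and be real with $|\phi|\le2$ on the real axis. Suppose $|\phi|\le\eta$ on $[x,x+1/T]$, where $\eta\ge e^{-3T}$. Then

$$|\phi'(x)|\le CT^3\eta. \tag{S3}$$

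To see this, take the Taylor polynomial of $\phi$ at $x$, of degree $n=\lceil T\rceil$. Bernstein's inequality bounds its error on the interval by $2/(n+1)!\le\eta$. Markov's inequality then bounds its derivative by $4n^2T\eta$.

Now suppose a waveform has error at most $e^{-(\kappa+\lambda)T}$ on $[1,\Lambda]$, with $0<\lambda\le1$. The function $f$ does not vanish there. Changing the signs of both $\alpha$ and $\beta$ if necessary, which preserves (S1), we have $1-f\le e^{-(\kappa+\lambda)T}$ on that interval. Set

$$G=G_1+\lambda G_2,\qquad g=\mathrm{Re}\,G,\qquad L=\Lambda-1,$$

$$M=\max\Big\{1,\ \max_{0\le x\le\Lambda}[1-f(x)]e^{Tg(x)}\Big\}.$$

On the real axis, $0\le g\le3$.

For $0\le x\le L$ and $x\le y\le x+1/T$, Eq. (S1) and properties (a) and (b) give

$$|f(-y)-\cos\theta|\le\sqrt{2M}\,e^{-Tg(-x)}.$$

Apply (S3) to $f(-y)-\cos\theta$, and also to $1-f$ on $[1,L]$. This yields

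$$|f'|e^{Tg}\le CT^3\sqrt M\qquad\text{on }[-L,0]\cup[1,L].$$

For real $|x|\ge L$, Bernstein's inequality gives $|f'|e^{Tg}\le Te^{3T}$.

Consider the function

$$f'(z)\exp\big[TG(z)-6T(z/L)^{1/3}\big].$$

It is analytic in $\Omega$, and its modulus on the boundary is at most $CT^3\sqrt M$. It tends to zero at infinity, by (c) and the bound $|f'(z)|\le Te^{T|\mathrm{Im}\,z|}$. The maximum principle gives

$$|f'(z)|\le B\sqrt M\,e^{-Tg(z)}\quad(|z|\le1),\qquad B=CT^3e^{6TL^{-1/3}}. \tag{S4}$$

Integrating from $x$ to 1, and using the monotonicity of $g$, we obtain $M\le1+B\sqrt M$. Therefore $\sqrt M\le2B$.

Take the circle $|z|=r=r_0\lambda^{3/4}$, where $r_0$ is a sufficiently small constant. By (d), on this circle

$$g\ge\lambda r^{1/3}/C-Cr^{5/3}\ge\lambda^{5/4}/C.$$

Thus $|f'|\le2B^2e^{-T\lambda^{5/4}/C}$ on the circle. The same bound holds inside it by the maximum principle, and on $[r,1]$ by (S4) and monotonicity.

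However, (S1) requires $f(1)-f(0)\ge(1-c)/2$. Taking logarithms gives

$$\lambda^{5/4}\le C\left(\frac{\ln T}{T}+\Lambda^{-1/3}\right).$$

For large $T$ and $\Lambda$ this excludes $\lambda=1$, and hence any smaller error. For $\lambda<1$ it gives the right inequality in Eq. (5).

### A Band-Limited Distribution With Unequal Tails

The construction starts from a probability density whose right tail is roughly the square of its left tail. We obtain it by replacing a logarithmic potential with discrete zeros, a standard technique in approximation theory [14].

Let $\nu(x)=T\,\mathrm{Im}\,G_1(x+i0)/(2\pi)$, and let $[\nu]$ be the nearest integer. In the upper half-plane define

$$D(z)=\int_{\mathbb R}\big(\nu(t)-[\nu(t)]\big)\left(\frac1{t-z}-\frac t{1+t^2}\right)dt,\qquad J=e^{-TG_1/2+D}.$$

The boundary argument of $J$ is $-\pi[\nu(x)]$. By (e), it is locally constant except at isolated points $x_j$, where it drops by $\pi$, just as $\arg(z-x_j)$ does. Apply Schwarz reflection to $\log J$, or to $\log J-\log(z-x_j)$ near $x_j$. This extends $J$ to an entire function that is real on the real axis, with simple zeros at the $x_j$.

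Since $|\nu-[\nu]|\le1/2$, we have $|\mathrm{Im}\,D|\le\pi/2$. So $e^D$ has nonnegative real part, and $|e^{D(i)}|=1$. Carathéodory's inequality gives $|e^{D(z)}|\le C(1+|z|^2)/\mathrm{Im}\,z$. Averaging the subharmonic function $\ln|J|$ over circles of radius $T^{-2}$, and using (c), we obtain for all $z$

$$|J(z)|^2\le CT^4(1+|z|^2)^2e^{-Tg_1(z)}. \tag{S5}$$

The integrand of $D$ vanishes on $[0,1]$. For $0<x<1$, direct estimation therefore gives $|D(x)|\le C-\frac12\ln[x(1-x)]$. It follows that

$$J(x)^2\ge x(1-x)\,e^{-Tg_1(x)}/C. \tag{S6}$$

Let $X$ be a random variable with density proportional to $J(x)^2(\sin x/x)^6$. By (S5) and (c), this density has type $T+6$. By (S5) and (S6), its normalizing integral lies between $T^{-C}$ and $T^C$.

Integrating (S5), and using (a) and (b), gives for $x\ge0$

$$\Pr(X>x)\le T^Ce^{-Tg_1(x)},\qquad\Pr(X<-x)\le T^Ce^{-Tg_1(x)/2}. \tag{S7}$$

Integrating (S6) over $[x,x+T^{-2}]$, and using (c), gives

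$$\Pr(X>x)\ge T^{-C}e^{-Tg_1(x)}\qquad(0\le x\le1-T^{-2}). \tag{S8}$$

### Response Functions That Attain the Optimal Rate

To satisfy unitarity near $V=0$, we slightly broaden and shift $X$. Put $\delta=T^{-1/2}$ and $\mu=c^2$. Let

$$Y=X+\delta(\mu+\Xi),$$

where $\Xi$ is independent of $X$ and uniform on $[-1,1]$. Define $p(x)=\Pr(Y>x)$ and $q(x)=\Pr(Y<-x)=1-p(-x)$, and set

$$\alpha=c+\frac{s^2}{c}(q-p),\qquad\beta=s(1-p-q).$$

These functions have type $T+6$, with $\alpha$ even and $\beta$ odd. Writing $\gamma=s^2/c^2$, expansion gives

$$f=1-2s^2p,\qquad\alpha^2+\beta^2=1+s^2\Delta,$$

$$\Delta=(p+q)^2+\gamma(p-q)^2-4p.$$

We show that $\Delta\le T^Ce^{-\kappa T}$ on the real axis. By parity, it suffices to consider $x\ge0$.

*For $0\le x\le\delta$.* Equation (S7) and property (d) show that $X/\delta\to0$ in probability, since $T\delta^{5/3}=T^{1/6}$. Uniformly on this interval, $p$ and $q$ therefore differ by $o(1)$ from

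$$p_0=\tfrac12(1+\mu-x/\delta),\qquad q_0=\tfrac12\max\{0,\,1-\mu-x/\delta\}.$$

These satisfy

$$p_0\ge\mu/2,\qquad p_0+q_0\le\min\{1,2p_0\},\qquad0\le p_0-q_0\le\min\{\mu,p_0\}.$$

Because $\gamma\mu=s^2<1$, we obtain

$$\Delta\le(2+\gamma\mu-4)p_0+o(1)\le-\mu/2+o(1)<0.$$

*For $x\ge\delta$.* Here $p\le\mu/2+o(1)$, so $(2+\gamma)p\le2$. Consequently

$$\Delta\le(2+\gamma)(p^2+q^2)-4p\le(2+\gamma)q^2-2p.$$

Put $y=x-\delta$. Equation (S7) gives $q^2\le T^Ce^{-Tg_1(y+\mu\delta)}$. If $y+\mu\delta\ge1$, this proves the required bound. Otherwise (S8) applies, and

$$p\ge\Pr(\mu+\Xi>1)\Pr(X>y)\ge T^{-C}e^{-Tg_1(y)}.$$

By (d), $g_1(y+\mu\delta)-g_1(y)\ge\delta^{5/3}/C$. Hence $q^2/p\le T^Ce^{-T^{1/6}/C}\to0$, and $\Delta<0$. This completes the bound on $\Delta$.

Finally, (S7) gives $p\le T^Ce^{-\kappa T}$ for $x\ge1+2\delta$. With $\eta=T^Ce^{-\kappa T}$, define

$$h(z)=\frac{(\alpha+i\beta)\big((1+2\delta)z\big)}{\sqrt{1+\eta}}.$$

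This function has type $T+O(\sqrt T)$. On the real axis it satisfies

$$|h|\le1,\qquad h(-x)=\overline{h(x)},\qquad\mathrm{Re}\,[e^{-i\theta/2}h(x)]\ge1-3\eta\quad(x\ge1). \tag{S9}$$

### Realization With a Finite Number of Zones

To apply (Q1), we make $h$ periodic. Put $P=\max\{4\Lambda,\sqrt T\}$, $m=\lceil T\rceil$ and $b=4e/P$. Let $K$ be the probability density proportional to $(\sin bx/bx)^{2m}$. Its type is $2mb=O(\sqrt T)$. Its mass outside $[-P/4,P/4]$ is at most

$$C\sqrt m\int_e^\infty y^{-2m}dy\le Ce^{-2T}.$$

The function $\chi(x)=\int_{x-P/2}^{x+P/2}K(y)\,dy$ is even, nonnegative and integrable, and its translates by multiples of $P$ sum to 1. Define

$$h_P(x)=\sum_{j\in\mathbb Z}\chi(x+jP)\,h(x+jP).$$

This is a convex combination of values of $h$. Hence $|h_P|\le1$ everywhere, and $|h_P-h|\le2(1-\chi)\le Ce^{-2T}$ for $|x|\le\Lambda$. The symmetry in (S9) is preserved.

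The Fourier coefficients of $h_P$ are proportional to samples of the Fourier transform of $\chi h$. By the Paley–Wiener theorem, they vanish at frequencies beyond some $T'=T+O(\sqrt T)$. So $h_P$ is a trigonometric polynomial whose frequencies are even multiples of $\tau=\pi/P$.

Let $N$ be the largest even integer with $N\tau\le T'$. By (Q1), an $N$-zone sequence realizes $\alpha+i\beta=h_P$. Since $\kappa<2$, Eq. (S9) bounds its error on $[1,\Lambda]$ by $T^Ce^{-\kappa T}$. Running the construction with $T-C\sqrt T$ in place of $T$ proves the left inequality in Eq. (5), with the stated number of zones.

### Comparison With Drives of Fixed Rabi Phase

Theorem 2 of Ref. [11] states that the least uniform error in approximating $\mathrm{sgn}\,x$ on $|x|\ge1$ by functions of type $T$ is asymptotic to $\sqrt{2/(\pi T)}\,e^{-T}$.

A drive with uniform Rabi phase $\theta$ has $f=c^2+s^2n_x$. Here $n_x$ is odd, has type $T$, and is bounded by 1 on the real axis. Since $f\ge\cos\theta$, an error below $\sin^2\theta$ forces $f>0$, and then $\varepsilon\ge s^2(1-n_x)$.

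Letting $\Lambda\to\infty$ at fixed $T$, Montel's theorem turns a sequence of such $n_x$ into an approximation to $\mathrm{sgn}\,x$ on all of $|x|\ge1$. The limiting error of these drives is therefore at least

$$(1+o(1))\,s^2\sqrt{2/(\pi T)}\;e^{-T}.$$

At $\theta=\pi$ the same argument applies to every waveform, because $f=\beta$ is itself odd.
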